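\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, lmodern, tikz, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textsl{#1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Facets}{\mathcal{F}}
\newcommand{\Nests}{\mathcal{SN}}
\newcommand{\Walks}{\mathcal{W}}

\title{A short proof of the serpent nest conjecture for accordion complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every dissection of a convex polygon has an accordion complex, a common generalization of associahedra and Stokes complexes. T.~Manneville proved that its facets are in bijection with the serpent nests of the dissection, as F.~Chapoton had predicted for quadrangulations. We give a short self-contained proof. We show more generally that the facets containing a given face are in bijection with the serpent nests compatible with that face. In this form the statement follows by deleting one cell at a time, and the only count needed is that a full binary tree has one more leaf than it has internal nodes.

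\medskip
\noindent
\textsc{keywords.} Accordion complex $\cdot$ Serpent nests $\cdot$ Dissections $\cdot$ Stokes complexes $\cdot$ Bijections.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Stokes complexes go back to Y.~Baryshnikov~\cite{Bar}. There is one for each quadrangulation of a polygon, and the associahedra are among them. F.~Chapoton~\cite{Cha} attached to a quadrangulation a second family of objects, the \emph{serpent nests}, as analogues of nonnesting partitions, and predicted that they are as numerous as the facets of the Stokes complex. The complex was extended to all dissections by A.~Garver and T.~McConville~\cite{GM}, and realized as a polytope, under the name \emph{accordion complex}, by T.~Manneville and V.~Pilaud~\cite{MP}. T.~Manneville~\cite{Man} then proved the prediction for all dissections. His proof cuts the dissection along a curve starting in a leaf cell, contracts the two halves, unfolds the nests obtained from them by induction, and adds a serpent. A separate algorithm recovers the curve from the nest, and both directions rest on case analyses.

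Related correspondences come from lattice theory and representation theory. The facets are in bijection with noncrossing tree partitions~\cite{GM}. By work of Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPP}, they are also the support $\tau$-tilting modules of a gentle algebra, and thus correspond to semibricks by a theorem of S.~Asai~\cite{Asa}. Closest in spirit to the present note is a bijection announced, with a sketch of proof, by J.~Berggren and C.~Chenevi\`ere~\cite{BC}, between the maximal cliques of routes of a framed acyclic graph and its brick cliques. It is defined by labeling flips and inverted by two greedy passes, and it uses the known size of the maximal cliques.

The proof below needs no links, flips, purity, lattices or modules, and no inverse algorithm. It rests on two observations. First, if the theorem is stated relative to a face of the complex, there is no need to cut along the curve: one adds the curve to the face. Second, the curves and the serpents that can start in a leaf cell are the leaves and the branching nodes of one binary tree.

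Several ingredients are borrowed. The induction on a leaf cell, in which a serpent is traded for a curve, is that of~\cite{Man}. The effect on facets of deleting a leaf cell was described for quadrangulations in~\cite[Section~1.3]{Cha}. Comparing paths lexicographically in both directions is the method of V.~Danilov, A.~Karzanov and G.~Koshevoy~\cite{DKK}. Treating the end of a path as a letter lying between two turns, and growing paths from such an end, both appear in~\cite{BC}. We use no result of these papers.

\subsection{Overview}

Section~\ref{sec:accordion} recalls accordion dissections and expresses crossings in terms of words. Section~\ref{sec:serpent} describes serpent nests in the same terms and proves the theorem.

\section{Accordion dissections}
\label{sec:accordion}

Let $n \ge 3$ \defn{hollow} points alternate with $n$ \defn{solid} points on a circle, and call their convex hulls the hollow and the solid polygon. A \defn{dissection}~$D$ is a set of pairwise noncrossing internal diagonals of the hollow polygon. It divides this polygon into \defn{cells}, which are the nodes of its \defn{dual tree}. One solid point lies beyond each boundary edge of the hollow polygon.

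A segment between two solid points is a \defn{$D$-accordion diagonal}, or an \defn{arc} for short, if it enters and leaves each cell that it meets through two incident sides. The faces of the \defn{accordion complex}, called \defn{$D$-accordion dissections}, are the sets of pairwise noncrossing arcs that are internal to the solid polygon. The boundary edges of the solid polygon are arcs too, and they cross no arc. It is convenient to keep them, so by a \defn{facet} we mean a maximal set of pairwise noncrossing arcs. This is a maximal $D$-accordion dissection together with these $n$ edges.

Extend the dual tree by a pendant edge across each boundary edge of the hollow polygon. A \defn{walk} is a nonempty undirected path in this tree in which consecutive edges cross incident sides of a cell. At each of its two ends, a walk either \defn{stops} in a cell or \defn{exits} through a boundary edge. The arcs are thus the walks that exit at both ends.

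Suppose that a walk crosses~$e \in D$. Draw~$e$ vertically, and follow the walk from~$e$ to the east or to the west. In each cell that it enters, it makes one of three \defn{moves} (Figure~\ref{fig:moves}): it turns around the lower endpoint of the diagonal just crossed~($-$), it stops~($0$), or it turns around the upper endpoint~($+$). Here ``lower'' means on the right when heading east, and on the left when heading west. The moves form the \defn{east word} and the \defn{west word} of the walk at~$e$. Such a word determines half of the walk, and ends exactly when the walk stops or exits. Hence, on a given side of~$e$, no word is a proper prefix of another. We order the words lexicographically, with ${-} < 0 < {+}$.

\begin{figure}[h]
\centerline{\begin{tikzpicture}[scale=.8, >=stealth]
\draw[red, thick] (0,-1) -- (0,1) -- (1.6,1.4) -- (2.6,0) -- (1.6,-1.4) -- cycle;
\node[red, left] at (0,.75) {$e$};
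\draw[->, thick] (-.9,.3) .. controls (.6,.3) .. (.7,1.7) node[above] {$+$};
\draw[thick] (-.9,0) -- (1.2,0);
\fill (1.2,0) circle (2.5pt);
\node[right] at (1.25,0) {$0$};
\draw[->, thick] (-.9,-.3) .. controls (.6,-.3) .. (.7,-1.7) node[below] {$-$};
\end{tikzpicture}}
\caption{The three moves of a walk in the cell to the east of~$e$.}
\label{fig:moves}
\end{figure}

Two distinct walks are \defn{incompatible} if, at some~$e \in D$ crossed by both,
\begin{itemize}
\item they \defn{collide}: on one side of~$e$ they have the same word, and it ends with~$0$; or
\item they \defn{switch}: one has the strictly smaller west word and the strictly larger east word.
\end{itemize}
Otherwise they are \defn{compatible}. The diagonals of~$D$ crossed by both walks form a path of the dual tree, their \defn{common part}, along which they make the same moves. So the two conditions do not depend on the choice of~$e$: they only involve the moves made at the two ends of the common part. Compatibility with a set of walks means compatibility with each of its members.

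\begin{lemma}
\label{lem:crossing}
Two arcs are compatible if and only if they do not cross.
\end{lemma}

\begin{proof}
Arcs never collide. Suppose that both cross some~$e \in D$. On each side of~$e$, the order of their words is the order of their endpoints along the circle, from the lower to the upper endpoint of~$e$. So they switch exactly when they cross.

Suppose now that they have no common part but cross. Their four endpoints are distinct, so they share no boundary edge either, and they meet inside a cell. In this cell each arc joins two incident sides, and the four sides are distinct. Two such segments are disjoint, a contradiction.
\end{proof}

\section{The serpent nest conjecture}
\label{sec:serpent}

\subsection{Serpents and serpent nests}

A \defn{serpent} is a walk that stops at both ends. A \defn{serpent nest} is a possibly empty set of pairwise compatible serpents.

These are the objects of~\cite[Section~3.1]{Man}, where incompatibility is a list of four configurations at the ends of the common part.\footnote{We read the list as it is pictured and explained there: it describes what the serpents do on leaving their common part. In particular, a common final edge is one that both serpents cross to stop in the same cell.} Condition~(1) of that list is a collision. The other three sort the switches according to which serpents stop at an end of the common part: neither in Condition~(2), exactly one in Condition~(3), and both, at opposite ends, in Condition~(4).

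\subsection{Main result}

F.~Chapoton's prediction reads as follows.

\begin{conjecture}[\cite{Cha}]
\label{conj:Chapoton}
A quadrangulation~$Q$ has as many serpent nests as maximal $Q$-accordion dissections.
\end{conjecture}

Given a set~$G$ of pairwise noncrossing arcs, let $\Facets(D,G)$ be the set of facets containing~$G$, and let $\Nests(D,G)$ be the set of serpent nests all of whose serpents are compatible with~$G$. The case $G = \varnothing$ of the next statement is the main theorem of~\cite{Man}, and includes Conjecture~\ref{conj:Chapoton}.

\begin{theorem}
\label{thm:main}
For every dissection~$D$ and every set~$G$ of pairwise noncrossing arcs, $\Nests(D,G)$ and $\Facets(D,G)$ are in bijection. In particular, the serpent nests of~$D$ are in bijection with the maximal $D$-accordion dissections.
\end{theorem}

The proof uses one lemma. Let~$C$ be a cell that is a leaf of the dual tree, let~$e$ be its unique side in~$D$, and draw~$C$ to the west of~$e$. A \defn{probe} is a walk that crosses~$e$ and stops in~$C$. If it also stops at its east end it is a serpent, and otherwise we call it a \defn{ray}.

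\begin{lemma}
\label{lem:alternation}
Let~$\Walks$ be a set of pairwise compatible walks containing no probe. Listed in the order of their east words at~$e$, the probes compatible with~$\Walks$ are alternately rays and serpents, beginning and ending with a ray.
\end{lemma}

\begin{proof}
Grow a probe eastwards, one move at a time, and suppose that it has just crossed~$f \in D$. Its west word at~$f$ is already known. No walk of~$\Walks$ has this west word at~$f$, since it would be a probe. Call a walk of~$\Walks$ crossing~$f$ \defn{low} or \defn{high} according as its west word is smaller or larger than that of the probe. We impose two rules on the next move.
\begin{itemize}
\item If some low walk next moves $0$ or $+$, the probe must move~$+$.
\item If some high walk next moves $0$ or $-$, the probe must move~$-$.
\end{itemize}
The rules never apply together, because the low walk and the high walk in question would collide or switch.

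A probe is compatible with~$\Walks$ if and only if it always obeys the rules. Indeed, if it breaks a rule, then it collides or switches with the walk that imposed the rule. Conversely, let it be incompatible with~$W \in \Walks$, and let~$f$ be the last diagonal of their common part. By symmetry, assume that~$W$ is low at~$f$. Then either both stop after~$f$, or the move of~$W$ is larger than that of the probe. In both cases the first rule is broken.

So at each step either one turn is forced, or all three moves are available. The compatible probes are therefore the leaves of a finite decision tree whose branching nodes have three children $-, 0, +$, and the serpents are the middle children. By induction from the leaves, the list of probes below a branching node consists of an alternating list from ray to ray, one serpent, and another such list. Hence the whole list alternates from ray to ray.
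\end{proof}

We now delete the cell~$C$, and show that facets and serpent nests satisfy the same recursion.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We argue by induction on~$|D|$, for all~$G$ at once. If $D$ is empty, the only arcs are the boundary edges of the solid polygon, so there is one facet and one serpent nest.

Otherwise, choose $C$ and~$e$ as above. Deleting~$C$ leaves a dissection~$D'$ of a smaller polygon, of which~$e$ is a boundary edge. The arcs that meet no cell other than~$C$ are compatible with all walks and belong to all facets, so we ignore them, in~$G$ and elsewhere.

Let~$X$ be the set of arcs of~$D'$ that exit through~$e$. Each $x \in X$ extends to three walks $x^-$, $x^0$, $x^+$ of~$D$, according to the move made in~$C$. The $x^\pm$ are the arcs crossing~$e$, and the $x^0$ are the rays. We order~$X$ totally by the east words at~$e$ of these extensions. Put $(x^s)' = x$, and put $W' = W$ for an arc or serpent~$W$ that does not cross~$e$. The latter are exactly the arcs of~$D'$ outside~$X$ and the serpents of~$D'$. For these walks, the definition of compatibility gives two facts.
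\begin{enumerate}[(A)]
\item If $V$ and~$W$ do not both cross~$e$, they are compatible in~$D$ if and only if $V'$ and~$W'$ are compatible in~$D'$. Indeed, the common part and the moves at its ends are unchanged.
\item Let $x, y \in X$. For moves $s < t$, the walks $x^s$ and~$y^t$ are compatible if and only if $x \le y$. The arcs $x^-, y^-$ share an endpoint and so are compatible, as are $x^+, y^+$ and $x, y$.
\end{enumerate}
In particular, if~$K$ is a noncrossing set of arcs of~$D$, then $K' = \{W' \mid W \in K\}$ is a noncrossing set of arcs of~$D'$. Let~$R$ be the set of all $x \in X$ such that~$x^0$ is compatible with~$G$. By (A) and~(B),
\begin{equation}
\label{eq:R}
x \in R \iff G' \cup \{x\} \text{ is noncrossing, } \ y \le x \text{ for all } y^- \in G, \ \text{ and } \ x \le y \text{ for all } y^+ \in G.
\end{equation}
By the induction hypothesis, it suffices to give bijections
\begin{equation}
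\label{eq:recursion}
\Facets(D,G) \longleftrightarrow \bigsqcup_{x \in R} \Facets(D', G' \cup \{x\})
\qquad\text{and}\qquad
\Nests(D,G) \longleftrightarrow \bigsqcup_{x \in R} \Nests(D', G' \cup \{x\}).
\end{equation}

\smallskip
\noindent\emph{Facets.}
For a facet~$F$ of~$D'$ and $x \in F \cap X$, define
\[
F_x = (F \ssm X) \;\cup\; \{y^- \mid y \in F \cap X,\ y \le x\} \;\cup\; \{y^+ \mid y \in F \cap X,\ y \ge x\}.
\]
This set is noncrossing by (A) and~(B). Every noncrossing set~$K$ of arcs of~$D$ lies in some~$F_x$. To see this, take a facet $F \supseteq K'$ and let~$x$ be the largest~$y$ with $y^- \in K$. If there is no such~$y$, let~$x$ be the least element of~$F \cap X$, a set which contains two solid boundary edges. Then $K \subseteq F_x$ by~(B). Moreover, an inclusion $F_x \subseteq H_z$ between two such sets gives $F \subseteq H$, hence $F = H$, and then $x = z$ because both $x^-$ and~$x^+$ lie in~$H_z$. Therefore $(F,x) \mapsto F_x$ is a bijection onto the facets of~$D$. By~\eqref{eq:R}, $F_x$ contains~$G$ if and only if $F \supseteq G'$ and $x \in R$. This is the first bijection in~\eqref{eq:recursion}.

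\smallskip
\noindent\emph{Serpent nests.}
A serpent crossing~$e$ is a probe, and any two probes collide. So by~(A), an element of $\Nests(D,G)$ consists of a nest $N \in \Nests(D',G')$ and at most one serpent probe compatible with~$G \cup N$. Apply Lemma~\ref{lem:alternation} to $\Walks = G \cup N$. Replace the serpent probe by the ray that follows it in the list, or take the first ray if the nest has no probe. This identifies $\Nests(D,G)$ with the set of pairs~$(N,x)$ such that $N \in \Nests(D',G')$ and the ray~$x^0$ is compatible with $G \cup N$. By~(A), these are the pairs with $x \in R$ and $N \in \Nests(D', G' \cup \{x\})$. This is the second bijection in~\eqref{eq:recursion}.
\end{proof}

\begin{example}
Let $D = \{e,f\}$ triangulate a pentagon, with the common endpoint of $e$ and~$f$ on top, and let $G = \varnothing$. The dissection~$D'$ has two serpent nests. For the empty one, no rule ever applies, and the east words of the compatible probes are
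\[
(-) \;<\; (0) \;<\; (+,-) \;<\; (+,0) \;<\; (+,+).
\]
The other nest consists of the serpent crossing only~$f$. It is low at~$f$ and then stops, so the list shrinks to $(-) < (0) < (+,+)$. The rays $(-)$, $(+,-)$ and $(+,+)$ thus receive $2$, $1$ and~$2$ of the five serpent nests of~$D$. The corresponding arcs of~$D'$ are a boundary edge, a diagonal and another boundary edge of the solid quadrilateral, which lie in $2$, $1$ and~$2$ facets.
\end{example}

\end{document}
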